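\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{A}{Theorem A}
\newtheorem*{B}{Corollary B}
\theoremstyle{definition}
\newtheorem*{axiom}{Inductive Hypothesis}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Gb}{\bar G}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\centerline{\bf Commuting pairs and normal subgroups}
\centerline{\bf of monomial groups of odd order}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For a class of groups of odd order and unbounded Fitting height, we show that a group is monomial iff certain of its subgroups are, each being a cyclic extension of a group of prime power order. Every subnormal subgroup of a monomial group in the class is again monomial. The class contains all extensions of odd order of a group with a Sylow tower by an abelian $p$-group of rank at most two.
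\end{abstract}

\section{Introduction}
An \emph{$M$-group} is a finite group whose irreducible characters are all induced from linear characters of subgroups. Dornhoff \cite{do} asked whether normal subgroups of $M$-groups are $M$-groups. There is a counterexample of even order \cite{da1}, but the question is open for groups of odd order. There the answer is yes for groups with a Sylow tower \cite{gu}, for nilpotent-by-supersolvable groups \cite{pa}, and for groups of order $p^aq^b$ \cite{lo1,le}.

Recently Huang and Hua \cite{hh} obtained the same answer for Fitting height at most three. They proved that every primitive character inducing an irreducible one is then linear. They also showed that this stronger property fails for Fitting height four.

Work on the question rests on symplectic modules. Such a module is \emph{hyperbolic} if it has a self-perpendicular submodule, and \emph{anisotropic} if it has no non-zero isotropic submodule. We need the following two results.

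\begin{thm}[Dade {\cite[Theorem 3.2]{da2}}]\label{dade}
Let $q$ be an odd prime and $G$ a $q$-solvable group. A symplectic $\F_qG$-module that is hyperbolic for a subgroup of $q$-power index is hyperbolic.
\end{thm}

\begin{thm}[Loukaki {\cite[Theorem A]{lo2}}]\label{lou}
Let $q$ and $|G|$ be odd. A symplectic $\F_qG$-module that is hyperbolic for every cyclic subgroup is hyperbolic.
\end{thm}

A \emph{$q$-series} of $G$ is a chain $O\le K\le L$ of normal subgroups such that $O$ and $L/K$ are $q'$-groups, while $K/O$ and $G/L$ are $q$-groups. We put
$$\Gb=G/O,\qquad Q=K/O,\qquad Q_0=C_K(O)O/O .$$
We call the series \emph{admissible} if at least one of the following holds.
\begin{itemize}
\item[(a)] Every $q'$-element of $\Gb$ has a normal centralizer in $Q/Q_0$.
\item[(b)] For the primes $r$ dividing $|O|$, the Sylow $r$-subgroups of $L/K$ are cyclic, except that for one such prime they may be abelian of rank two.
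\item[(c)] $O$ is nilpotent.
\end{itemize}
Condition (a) holds, for instance, if the $q'$-elements centralize the derived subgroup of $Q/Q_0$. Condition (b) puts no restriction on the structure of $O$ or $Q$. Our main result is

\begin{A}
Let $G$ be a group of odd order, and suppose that an admissible $q$-series $O\le K\le L$ is given for every prime $q$. Then the following are equivalent.
\begin{enumerate}
\item $G$ is an $M$-group.
\item For every $q$, each irreducible character of $G$ is induced from a character of $q'$-degree.
\item For every $q$, the group $U\langle y\rangle$ is an $M$-group whenever $u\in O$, $U$ is a Sylow $q$-subgroup of $C_K(u)$, and $y$ is a $q'$-element of $C_G(u)$ normalizing $U$.
\item For every $N\unlhd G$ and $\psi\in\Irr(N)$, all linear limits of $(G,N,\psi)$ are nilpotent.
\end{enumerate}
If they hold, then every subnormal subgroup of $G$ is an $M$-group.
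\end{A}

Statement (3) is a counterpart for groups of Theorem \ref{lou}. Statement (4), whose terms are recalled in Section 2, answers Question 2 of \cite{lo3} for these groups.

\begin{B}
Let $G$ be an $M$-group of odd order with a normal subgroup $N$ that has a Sylow tower. Suppose that $G/N$ is abelian, and that its Sylow subgroups are cyclic, except that one may have rank two. Then every subnormal subgroup of $G$ is an $M$-group.
\end{B}

The counterexample of \cite{hh} satisfies the hypothesis of Corollary B, so the corollary cannot be reached through their stronger property.

The difficulty is that a character $\theta$ of $O$ need not extend to its stabilizer. The method of \cite{lo3} and \cite{hh} constructs a better character with the same stabilizer in $Q$, and it requires $O$ to be nilpotent. Our case (c) is taken from \cite{hh}. In cases (a) and (b) we show by counting that a better character exists. The count is a sum attached to a pair of commuting elements. It does not change when we pass to other generators of the group they generate, a symmetry familiar from \cite{dw}. For suitable generators it counts conjugacy classes, and so it is non-negative.

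We do not settle Dornhoff's question for all groups of odd order. In particular, we do not know whether admissibility is needed in Theorem A. The equivalence of (1)--(4) uses it only in Theorem \ref{main}.

From now on all groups are finite of odd order, and hence solvable. We write $G(\theta)$ for the stabilizer of $\theta$ in $G$.

\section{Symplectic modules and linear limits}
Let $Y$ be a $q'$-group and $V$ a symplectic $\F_qY$-module. We write $[V]$ for the formal sum of the non-trivial self-dual simple constituents of $V$, with their multiplicities taken modulo $2$. If $I$ is an isotropic submodule, then $V\cong I\oplus I^*\oplus I^\perp/I$, and so $[V]=[I^\perp/I]$.

An anisotropic module for a group of odd order is a direct sum of pairwise non-isomorphic simple symplectic modules (see 1.10, 2.1 and 2.10 in \cite{da2}). Hence $V$ is hyperbolic iff $[V]=0$.

Consider a triple $T=(G,N,\psi)$ with $N\unlhd G$ and $\psi\in\Irr(N)$. Put $\Ker(T)=\Ker(\psi^G)$ and $Z(T)=Z(\psi^G)$. Let $\lambda$ be a linear character, lying under $\psi$, of a normal subgroup of $G$ contained in $N$. We may then pass to $(G(\lambda),N(\lambda),\psi_\lambda)$, where $\psi_\lambda$ is the Clifford correspondent.

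A triple $T'=(G',N',\psi')$ reached by finitely many such steps is a \emph{linear reduction} of $T$. It satisfies $\psi=(\psi')^N$ and $\Ker(T)\le\Ker(T')$. It is a \emph{linear limit} if no further step changes it, and it is \emph{nilpotent} if $N'/\Ker(T')$ is nilpotent. If $N\le M\unlhd G$ and $\chi\in\Irr(M)$ lies over $\psi$, then the same steps give a linear reduction of $(G,M,\chi)$.

\begin{pro}[Dade and Loukaki {\cite[Theorem A and Section 7]{dl}}]\label{lim}
Suppose that $T$ has a nilpotent linear limit $T'$.
\begin{itemize}
\item[(i)] Modulo $\Ker(T')$, the group $Z=Z(T')$ is cyclic and central in $G'$, and $\psi'$ is the only irreducible character of $N'$ over some faithful linear character of $Z$. Also $G'N=G(\psi)$. For each prime $q$, commutation makes the Sylow $q$-subgroup $V_q$ of $N'/Z$ an anisotropic symplectic $\F_qG'$-module.
\item[(ii)] All linear limits of $T$ are nilpotent. As a module for $G(\psi)/N\cong G'/N'$, the module $V_q$ does not depend on the limit.
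\end{itemize}
\end{pro}

Now let the $q'$-group $Y$ act on a $q$-group $U$ and fix $\delta\in\Irr(U)$. We define
$$w_Y(U,\delta)=[V_q],$$
where $V_q$ comes from a linear limit of $(U\rtimes Y,U,\delta)$. We write $w_y$ when $Y=\langle y\rangle$.

By \cite[Theorem 13.27]{is} the linear characters used can all be chosen $Y$-invariant, and then $Y\le G'$. Suppose that some linear reduction containing $Y$ has $U'/Z$ equal to a symplectic module $V$. The remaining steps replace $V$ by $I^\perp/I$ with $I$ isotropic, so $w_Y(U,\delta)=[V]$. Together with Theorem \ref{lou} this gives
\begin{equation}\label{cyc}
w_Y(U,\delta)=0\iff w_y(U,\delta)=0\ \text{ for all }y\in Y .
\end{equation}

For a simple $\F_qY$-module $S$, let $m_S(U)$ be its multiplicity in a $Y$-composition series of $U$. By coprime action,
\begin{equation}\label{mult}
m_S(U)=m_S(C_U(k))\quad\text{if $Y$ is abelian and $k\in Y$ acts trivially on $S$.}
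\end{equation}

\begin{lem}\label{updown}
Let $U_0\le U$ be $Y$-invariant, and let a $Y$-invariant irreducible character of one of these groups be given. Then the other group has a $Y$-invariant irreducible character such that the two classes $w_Y$ have the same coefficient at every $S$ with $m_S(U)=m_S(U_0)$.
\end{lem}

\begin{proof}
We may assume that $U_0\unlhd U$ and that $U/U_0$ is a simple module. By \cite[Theorems 13.27 and 13.28]{is} we obtain invariant characters $\delta$ of $U$ and $\delta_0$ of $U_0$, with $\delta$ over $\delta_0$, one of which is the given one.

Take a linear limit $(U'Y,E,\delta_0')$ of $(UY,U_0,\delta_0)$, where $U'\le U$. Work modulo its kernel, and let $Z$ be its center. Then $w_Y(U_0,\delta_0)=[E/Z]$. As $E/Z$ is semisimple, the normal $q$-subgroup $U'$ centralizes it, and therefore induces inner automorphisms of $E$.

So $U'=EC$ with $C=C_{U'}(E)$, and $C/Z$ is trivial or isomorphic to $U/U_0$. The commutator form on $C/Z$ is zero or non-singular. Accordingly $w_Y(U,\delta)$ equals $[E/Z]$ or $[E/Z]+[U/U_0]$.
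\end{proof}

\section{Good elements}
In Sections 3 to 5 we fix a $q$-series of $G$. The group $\Gb$ acts on $\Irr(O)$, and $Q_0$ acts trivially. The subgroup $\bar L=L/O$ contains all $q'$-elements of $\Gb$, and $Q$ is its normal Sylow $q$-subgroup.

Let $\theta\in\Irr(O)$, and let $x,y$ be commuting elements of $\Gb(\theta)$. Extend $\theta$ to a character $\hat\theta$ of the inverse image of $\langle y\rangle$. Then $\hat\theta^x=\nu\hat\theta$ for a unique linear character $\nu$ of $\langle y\rangle$. We put
$$\alpha_\theta(x,y)=\nu(y).$$

The construction in \cite[Theorem 11.28]{is} gives an isomorphism of character triples $(G(\theta),O,\theta)\cong(T^*,Z^*,\zeta^*)$. Here $Z^*$ is cyclic and central, $\zeta^*$ is faithful, and $|Z^*|$ may be taken to divide $\theta(1)|O|$. Up to a fixed sign in the exponent, $\alpha_\theta(x,y)$ is the value of $\zeta^*$ on the commutator of lifts of $x$ and $y$. This has the following consequences.
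\begin{itemize}
\item $\alpha_\theta(\cdot,y)$ is a linear character of the centralizer of $y$ in $\Gb(\theta)$.
\item $\alpha_\theta$ is bimultiplicative and alternating on abelian subgroups.
\item The order of $\alpha_\theta(x,y)$ involves only primes dividing $|O|$.
\item $\alpha_\theta(x,y)=1$ iff $\theta$ extends to the inverse image of $\langle x,y\rangle$.
\end{itemize}

We call an irreducible character \emph{$q$-monomial} if it is induced from a character of $q'$-degree.

\begin{lem}\label{cliff}
Let $\chi$ be a $q$-monomial character of a group $X$. Let $A\unlhd X$, and let $\lambda\in\Irr(A)$ lie under $\chi$. If $A$ is a $q'$-group or $\lambda$ is linear, then $\chi_\lambda$ is induced from a character of $q'$-degree of a subgroup containing $A$.
\end{lem}

\begin{proof}
Write $\chi=\eta^X$ with $\eta\in\Irr(H)$ primitive of $q'$-degree. After conjugating, the irreducible character $\eta^{HA}$ lies over $\lambda$. Its Clifford correspondent induces $\chi_\lambda$, so it suffices to see that this correspondent has $q'$-degree. That is clear if $A$ is a $q'$-group.

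If $\lambda$ is linear, factor out $\Ker(\chi)$ to make $A$ abelian. Then $\eta_{H\cap A}=\eta(1)\mu$ with $\mu$ linear. So $\eta^{HA}$ restricts to $\eta(1)\mu^A$, which contains $\lambda$ exactly $\eta(1)$ times. The correspondent therefore has degree $\eta(1)$.
\end{proof}

The next lemma is modelled on the use of good elements in \cite[Lemma 2.3]{hh} and on Section 4 of \cite{da2}.

\begin{lem}\label{good}
Assume that all irreducible characters of $G$ are $q$-monomial. Let $\theta\in\Irr(O)$, $U=Q(\theta)$ and $\delta\in\Irr(U)$, and let the $q'$-element $y\in\Gb$ fix $\theta$ and $\delta$. Suppose that $\alpha_\theta(x,y)=1$ for each $q'$-element $x\in\Gb$ that commutes with $y$ and fixes $\theta$ and $\delta$. Then $w_y(U,\delta)=0$.
\end{lem}

\begin{proof}
By Lemma \ref{cliff}, every irreducible character of $T^*$ over $\zeta^*$ is $q$-monomial. The inverse image of $U$ in $T^*$ is $Z^*\times U$, and $y$ lifts to a $q'$-element $y^*$.

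Choose a linear limit $T'=(G',U',\delta')$ of $(T^*,U,\delta)$ with $y^*\in G'$, and put $J=\Ker(T')$. In $X=G'/J$ let $E=U'/J$ and $Z=Z(T')/J$. Let $\zeta$ be the character of $Z$ under $\delta'$. Then $w_y(U,\delta)=[E/Z]$. By Lemma \ref{cliff} again, all irreducible characters of $X$ over $\zeta\times\zeta^*$ are $q$-monomial.

We first show that one of them does not vanish at $y^*$. It suffices to check that $y^*$ is not conjugate in $X$ to $y^*z$ for any $1\ne z\in Z\times Z^*$. Suppose that $g\in G'$ conjugates $y^*$ to $y^*z$ modulo $J$. Then $z\in Z^*$, because $y^*z$ is a $q'$-element.

Hall $q'$-subgroups of $J\langle y^*\rangle Z^*$ are conjugate under $J$. So we may alter $g$ by an element of $J$ to get $(y^*)^g=y^*z$ in $G'$. The image $x$ of $g$ in $\Gb$ now commutes with $y$ and fixes $\theta$ and $\delta$. Hence
$$\zeta^*(z)^{\pm1}=\alpha_\theta(x,y)=\alpha_\theta(x_{q'},y)=1,$$
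and $z=1$.

So there is an irreducible character $\eta^X$ over $\zeta\times\zeta^*$ that is non-zero at $y^*$, where $\eta\in\Irr(H)$ is primitive of $q'$-degree. We have $Z\le H$, and after conjugating we have $y^*\in H$. The restriction of $\eta$ to $H\cap E$ is a multiple of a linear character $\mu$ extending $\zeta$. Thus $I=(H\cap E)/Z$ is isotropic. It remains to show that $y$ centralizes $I^\perp/I$.

Let $E_1/Z=I^\perp$, and work in $HE_1/\Ker(\mu)$. There $A=H\cap E=H\cap E_1$ is central. The elements of $H$ lying over $\bar L$ form a normal subgroup with Sylow $q$-subgroup $A$. This subgroup is therefore $A\times Y$, where $Y$ is a normal $q'$-subgroup of $H$ containing $y^*$.

Since $E_1$ has odd order and class at most two, the rule $a+b=ab[b,a]^{1/2}$ turns it into an abelian group $\mathcal E$ on which $H$ acts. The subgroup $[\mathcal E,Y]$ is $H$-invariant and meets $A$ trivially.

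Suppose that it contains some $e\ne0$. Then $e\notin H$. If $h\in H\cap H^e$, then $e^h-e$ lies in $A\cap[\mathcal E,Y]=0$. So $H\cap H^e=C_H(e)$, and $\eta$ and $\eta^e$ agree on this group. By Mackey's formula $\eta^{HE_1}$ is reducible, a contradiction. Hence $Y$ centralizes $E_1/A\cong I^\perp/I$.
\end{proof}

\section{Commuting pairs}
We use the following deep result; see \cite{da3} and \cite[Theorem 6.5]{tu}.

\begin{thm}[Dade]\label{glau}
Let $O$ be a normal $q'$-subgroup of $\Gamma$, and let $W$ be a $q$-subgroup with $OW\unlhd\Gamma$. Let $\theta\in\Irr(O)$ be $\Gamma$-invariant, with Glauberman correspondent $\theta^*\in\Irr(C_O(W))$. Then $(\Gamma,O,\theta)$ and $(N_\Gamma(W),C_O(W),\theta^*)$ are isomorphic character triples, under the natural isomorphism of their factor groups.
\end{thm}

Let $k,h$ be commuting $q'$-elements of $\Gb$, and put $B=\langle k,h\rangle$. For a $B$-invariant $\theta$, let $n_\theta$ be the order of $\alpha_\theta(k,h)$. It is the least $n$ for which $\theta$ extends to the inverse image of $\langle k^n,h\rangle$.

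Galois conjugation of $\theta$ conjugates $\alpha_\theta(k,h)$ accordingly. So for any Galois-stable set $\mathcal X$ of $B$-invariant characters,
\begin{equation}\label{gal}
\sum_{\theta\in\mathcal X}\alpha_\theta(k,h)=\sum_{\theta\in\mathcal X}\frac{\mu(n_\theta)}{\varphi(n_\theta)},
\end{equation}
where $\mu$ and $\varphi$ are the functions of M\"obius and Euler.

Regard $k$ as a coset of $O$. The $O$-invariant functions on this coset have two bases. One consists of the characteristic functions of the $O$-classes. The other consists of the restrictions of extensions $\hat\theta$, one for each $k$-invariant $\theta$. Computing the trace of $h$ in both bases gives
\begin{equation}\label{trace}
\sum_{\theta\ B\text{-invariant}}\alpha_\theta(k,h)=\#\{O\text{-classes in $k$ that are fixed by }h\}.
\end{equation}

\begin{pro}\label{pos}
Let $U$ be a $B$-invariant subgroup of $Q$, and let $D$ be an $h$-invariant subgroup of $P=N_Q(U)\cap C_Q(k)$. Let $\mathcal X$ be the set of those $\theta\in\Irr(O)$ that are fixed by $U$ and $B$ and satisfy $P(\theta)=D$. Then
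$$\sum_{\theta\in\mathcal X}\alpha_\theta(k,h)\ge0 .$$
\end{pro}

\begin{proof}
Let $\tilde U$ be a $q$-subgroup of $K$ mapping onto $U$. Put $\Gamma=N_G(\tilde U)$ and $O^*=C_O(\tilde U)$, so that $\Gamma/O^*\cong N_{\Gb}(U)$. Regard $k$ as a coset of $O^*$ in $\Gamma$, and let $\mathcal C$ be the set of $O^*$-classes in it. Both $P$ and $h$ act on $\mathcal C$.

Fix an $h$-invariant subgroup $D_1\le P$. Choose a $q$-subgroup $W\ge\tilde U$ mapping onto $UD_1$, and let $\tilde D_1\le W$ correspond to $D_1$. Let $s(D_1)$ be the sum of $\alpha_\theta(k,h)$ over all $\theta$ fixed by $UD_1$ and $B$.

The Glauberman correspondence is $N_G(W)$-equivariant, and it preserves $n_\theta$ by Theorem \ref{glau}. So \eqref{gal} shows that $s(D_1)$ equals the corresponding sum over the $B$-invariant characters of $C_O(W)$. By \eqref{trace}, applied in $N_G(W)$, this is the number of $h$-fixed $C_O(W)$-classes in the coset of $C_O(W)$ that corresponds to $k$.

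Since $k$ centralizes $D_1$, that coset is exactly the set of fixed points of $\tilde D_1$ in the coset $k$ of $O^*$. Also $C_O(W)=C_{O^*}(\tilde D_1)$. By Glauberman's lemma \cite[13.8 and 13.9]{is}, its classes correspond to the members of $\mathcal C$ fixed by $D_1$. Hence $s(D_1)$ is the number of members of $\mathcal C$ fixed by both $h$ and $D_1$.

The stabilizer in $P$ of an $h$-fixed character or class is $h$-invariant. So we may apply M\"obius inversion on the $h$-invariant subgroups of $P$. It shows that the sum over $\mathcal X$ is the number of $h$-fixed members of $\mathcal C$ with stabilizer $D$ in $P$.
\end{proof}

\begin{lem}\label{gen}
Let $B=\langle x,y\rangle$ be an abelian $q'$-subgroup of $\Gb$, and let $S$ be a simple $\F_qB$-module. Then $B$ has generators $k,h$ such that $k$ acts trivially on $S$ and $\alpha_\theta(k,h)=\alpha_\theta(x,y)$ for all $B$-invariant $\theta$.
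\end{lem}

\begin{proof}
The map $\mathbb Z^2\to B\to\operatorname{Aut}(S)$ given by $x$ and $y$ has cyclic image. So its kernel contains the first vector of some basis of $\mathbb Z^2$ of determinant $1$. Let $k,h$ be the images of this basis in $B$. The equality holds because $\alpha_\theta$ is bimultiplicative and alternating.
\end{proof}

\begin{lem}\label{class}
Let $O_1\le O$ be normal in $G$, let $y\in\Gb$, and let $U\le Q$ be $y$-invariant. The number of $y$-fixed $O$-orbits on $\Irr(O_1)$ with stabilizer $U$ in $Q$ equals the number of $y$-fixed $O$-classes in $O_1$ with stabilizer $U$ in $Q$.
\end{lem}

\begin{proof}
By M\"obius inversion it suffices to compare the numbers of orbits and of classes that are fixed by both $y$ and $U$. Let $\tilde U$ be a $q$-subgroup mapping onto $U$, and put $C=C_O(\tilde U)$ and $C_1=C\cap O_1$.

By Glauberman's lemma and correspondence, the $U$-fixed orbits correspond to the $C$-orbits on $\Irr(C_1)$, and the $U$-fixed classes correspond to the $C$-classes in $C_1$. Each of these two sets indexes a basis of the $C$-invariant functions on $C_1$. A lift of $y$ in $N_G(\tilde U)$ permutes both bases, so it fixes equally many members of each.
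\end{proof}

\section{Hyperbolicity}
We say that the $q$-series is \emph{hyperbolic} if $w_y(Q(\theta),\delta)=0$ whenever $\theta\in\Irr(O)$, $\delta\in\Irr(Q(\theta))$, and $y$ is a $q'$-element of $\Gb$ fixing both characters.

\begin{thm}\label{main}
If all irreducible characters of $G$ are $q$-monomial, then every admissible $q$-series of $G$ is hyperbolic.
\end{thm}

We assume that the series is not hyperbolic, and treat the three conditions in turn.

\begin{proof}[Proof under condition (a)]
Choose $\theta$, $\delta$ and $y$ with $w_y(U,\delta)\ne0$, where $U=Q(\theta)$ is as large as possible. Let $\Theta$ be the set of $y$-invariant $\phi\in\Irr(O)$ with $Q(\phi)=U$. Let $C$ be the group of elements of $\bar L$ that commute with $y$, normalize $U$ and fix $\delta$. For $x\in C$ put
$$f(x)=\sum_{\phi\in\Theta,\ \phi^x=\phi}\alpha_\phi(x,y).$$

We claim that $f(x)\ge0$. The $q$-part $x_q$ lies in $Q$. If $x_q\notin U$ then $f(x)=0$, and otherwise $f(x)=f(x_{q'})$. So we may assume that $B=\langle x,y\rangle$ is a $q'$-group. By \eqref{cyc}, some simple module $S$ has coefficient $1$ in $w_B(U,\delta)$. Choose $k,h$ for $S$ as in Lemma \ref{gen}, and put $P=N_Q(U)\cap C_Q(k)$.

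Let $\phi\in\Irr(O)$ be fixed by $U$ and $B$, and put $U_1=Q(\phi)$. If $U_1=U$, then $P(\phi)=C_U(k)$. We show that $P(\phi)>C_U(k)$ if $U_1>U$.

In that case $w_B(U_1,\delta_1)=0$ for all $B$-invariant $\delta_1\in\Irr(U_1)$, by the maximality of $U$ and \eqref{cyc}. So Lemma \ref{updown} forces $m_S(U_1)>m_S(U)$, and \eqref{mult} gives $C_{U_1}(k)\not\le U$.

Note that $Q_0\le U$. By (a) and coprime action, $R=C_{U_1}(k)Q_0$ is normal in $U_1$. Hence $UR$ is a $q$-group larger than $U$, and $N_R(U)\not\le U$. Since $k$ centralizes $R/Q_0$, the group $N_R(U)$ is the product of $Q_0$ and $C_{N_R(U)}(k)$. The second factor lies in $P(\phi)$ but not in $U$, as required.

Therefore the characters occurring in $f(x)$ are exactly those of the set $\mathcal X$ in Proposition \ref{pos}, with $D=C_U(k)$. As $\alpha_\phi(x,y)=\alpha_\phi(k,h)$, the claim follows.

We now have
$$\sum_{\phi\in\Theta}\ \sum_{x\in C(\phi)}\alpha_\phi(x,y)=\sum_{x\in C}f(x)\ge f(1)=|\Theta|>0 .$$
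So for some $\phi\in\Theta$ the linear character $\alpha_\phi(\cdot,y)$ of $C(\phi)$ is trivial. Lemma \ref{good}, applied to $\phi$, gives $w_y(U,\delta)=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof under condition (b)]
Let $p$ be the exceptional prime in (b), or any prime other than $q$ if there is none. Consider the triples $(\theta,\delta,B)$, with $\delta\in\Irr(Q(\theta))$, such that
\begin{itemize}
\item $B$ is an abelian $q'$-subgroup of $\Gb$ that fixes $\theta$ and $\delta$ and has a cyclic Hall $p'$-subgroup;
\item $w_B(Q(\theta),\delta)\ne0$;
\item $\alpha_\theta$ is trivial on $B\times B$.
\end{itemize}
Such triples exist with $B$ cyclic. Choose one whose Sylow $p$-subgroup $B_p$ is as large as possible, and put $U=Q(\theta)$. By \eqref{cyc} there is some $y\in B$ with $w_y(U,\delta)\ne0$.

Let $C$ be the centralizer of $y$ in the stabilizer of $\theta$ and $\delta$. By Lemma \ref{good}, $\alpha_\theta(x,y)\ne1$ for some $r$-element $x\in C$, where $r\ne q$ is a prime. Then $r$ divides $|O|$, and $\langle x,y_r\rangle$ is not cyclic. So $r=p$ is the exceptional prime.

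It follows that $\alpha_\theta(\cdot,y_p)$ is non-trivial on a Sylow $p$-subgroup $P$ of $C$ containing $B_p$. This group $P$ is abelian of rank at most two. The subgroup $B_p^\perp$ of $P$, taken with respect to $\alpha_\theta$, is proper and contains $B_p$. Choose $t\in P\setminus B_p^\perp$ with $t^p\in B_p^\perp$, and put
$$B_1=\langle B_p,t\rangle\times\langle y_{p'}\rangle .$$
Then $B_1$ is abelian and generated by two elements. It contains $y$, and its Sylow $p$-subgroup is larger than $B_p$. The values of $\alpha_\theta$ on $B_1\times B_1$ form a group of order $p$.

Some simple module $S$ has coefficient $1$ in $w_{B_1}(U,\delta)$. By Lemma \ref{gen}, $B_1=\langle k,h\rangle$ with $k$ acting trivially on $S$. Let $D=C_U(k)$, and let $\mathcal X$ be the set of $B_1$-invariant $\phi\in\Irr(O)$ with $C_{Q(\phi)}(k)=D$.

For $\phi\in\mathcal X$ we have $m_S(U)=m_S(D)=m_S(Q(\phi))$ by \eqref{mult}. Apply Lemma \ref{updown} twice, going down from $U$ to $D$ and then up to $Q(\phi)$. This gives a $B_1$-invariant $\delta_1\in\Irr(Q(\phi))$ with $w_{B_1}(Q(\phi),\delta_1)\ne0$. By the maximality of $B_p$, the order $n_\phi$ of $\alpha_\phi(k,h)$ is not $1$. It is a power of $p$, since the Hall $p'$-subgroup of $B_1$ is cyclic.

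So every term on the right of \eqref{gal} is at most $0$. The term of $\theta\in\mathcal X$ is $-1/(p-1)$, and hence the sum is negative. This contradicts Proposition \ref{pos}, applied with the trivial subgroup in the role of $U$.
\end{proof}

\begin{proof}[Proof under condition (c)]
We use the following special case of \cite[Proposition 3.3]{hh}. Let $P\le N$ be normal in a group $X$ of odd order, where $P$ is a $p$-group and $N/P$ is a $q$-group. Let the $q'$-element $g$ fix $\beta\in\Irr(P)$. Then $N(\beta)=N(\beta')$ for some $g$-invariant $\beta'\in\Irr(P)$ that extends to the stabilizer of the coset $Pg$ in $X(\beta')$.

Suppose that $w_y(Q(\theta),\delta)\ne0$, and let $g\in G$ be a lift of $y$. For each prime $p$ dividing $|O|$, apply the result in $G/O_{p'}(O)$ to the factor of $\theta$ on the Sylow $p$-subgroup of $O$, with the image of $K$ as $N$.

The product $\phi$ of the resulting characters is $y$-invariant, and $Q(\phi)=Q(\theta)$. It extends to the inverse image of the centralizer of $y$ in $\Gb(\phi)$. So $\alpha_\phi(\cdot,y)$ is trivial, and Lemma \ref{good} gives a contradiction.
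\end{proof}

\section{Proof of Theorem A}
Clearly (1) implies (2), and by Theorem \ref{main}, (2) implies that all the given series are hyperbolic. If (4) holds, then every irreducible character of a normal subgroup is induced from a character of a nilpotent section, and so it is monomial. In particular (4) implies (1). The equivalences will therefore follow from Lemma \ref{three} and Proposition \ref{four}.

\begin{lem}\label{three}
A $q$-series is hyperbolic iff it satisfies the condition in {\rm(3)}.
\end{lem}

\begin{proof}
By Lemma \ref{class} with $O_1=O$, the groups $Q(\theta)$ for $y$-invariant $\theta$ are exactly the stabilizers in $Q$ of the $y$-fixed classes of $O$. The class of $u\in O$ has stabilizer $C_G(u)O/O$ in $\Gb$. Its stabilizer in $Q$ is the isomorphic image of a Sylow $q$-subgroup $U$ of $C_K(u)$. By the Frattini argument, each $q'$-element fixing the class lifts to a $q'$-element of $C_G(u)$ normalizing $U$.

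It thus suffices to show that $U\langle y\rangle$ is an $M$-group iff $w_z(U,\delta)=0$ for all $z\in\langle y\rangle$ and all $z$-invariant $\delta\in\Irr(U)$. The forward implication is Lemma \ref{good} for the series $1\le U\le U\langle y\rangle$.

Conversely, each irreducible character of $U\langle y\rangle$ is induced from an extension to $U\langle z\rangle$ of some $z$-invariant $\delta$. If $w_z(U,\delta)=0$, then $\delta$ is induced from a $z$-invariant linear character of a subgroup $U_0$. The extensions of that character to $U_0\langle z\rangle$ induce all the extensions of $\delta$.
\end{proof}

\begin{pro}\label{four}
Suppose that $G$ has a hyperbolic $q$-series for every prime $q$. Let $M\le X$ be normal subgroups of $G$ such that $|X:M|$ is a power of a prime $p$, possibly $1$. Let $\psi\in\Irr(M)$, and let $T'=(G',M',\psi')$ be a linear limit of $(G,M,\psi)$. Then $(X\cap G')/\Ker(T')$ is nilpotent.
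\end{pro}

The case $M=X$ is statement (4). For $X\ne1$ it follows from the case in which $X/M$ is a chief factor. Indeed, that case gives a nilpotent linear reduction of any triple $(G,X,\chi)$, and then Proposition \ref{lim}(ii) applies. So we argue by contradiction under the following assumption.

\begin{axiom}
The proposition fails for $M<X$ and $\psi$, and it holds for all normal subgroups of smaller order than $X$.
\end{axiom}

The linear limits of $(G,M,\psi)$ are then nilpotent. If the $p$-elements of $X\cap G'$ centralized $V_q$ for all $q\ne p$, they would centralize the Hall $p'$-subgroup of $M'/\Ker(T')$, and the proposition would hold. So for some prime $q\ne p$, the group $X(\psi)/M$ acts non-trivially on $V_q$. By Proposition \ref{lim}(ii) this is true for every linear limit. We shall construct a limit for which it is false.

Take the given $q$-series, and put $O_1=M\cap O$ and $K_1=M\cap K$. Let $\theta\in\Irr(O_1)$ lie under $\psi$, and pass to a linear limit of $(G,O_1,\theta)$, with ambient group $G_1$. By the Inductive Hypothesis, $K_1\cap G_1$ is nilpotent modulo the kernel of this limit, and $G_1O_1=G(\theta)$.

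Let $U$ be the Sylow $q$-subgroup of $K_1\cap G_1$ modulo that kernel. We identify $U$ with its image $K_1(\theta)O/O$ in $Q$. Choose $\delta\in\Irr(U)$ under the reduction of $\psi$, and pass to a linear limit for $U$ and $\delta$.

Call the new ambient group $G_2$, and work in it modulo the two kernels obtained so far. It has a normal $q$-subgroup $E\le M$ with a central subgroup $Z$ such that $V=E/Z$ is anisotropic. All these steps are linear reductions of $(G,M,\psi)$.

Let $Y$ be a Hall $q'$-subgroup of $G_2$. Then $w_Y(U,\delta)=[V]$. Put $A=X\cap L\cap G_2$. Since $X/M$ is a $q'$-group, $E$ is the Sylow $q$-subgroup of $A$, and so $A=E(A\cap Y)$.

\begin{lem}\label{cent}
The group $A\cap Y$ centralizes $V$.
\end{lem}

\begin{proof}
Otherwise $[V,A]=[V,A\cap Y]$ is a non-zero anisotropic $G_2$-module. By Theorem \ref{dade} it is not hyperbolic for $Y$. It has no $Y$-constituent in common with $C_V(A)$. So some simple module $S$, on which $A\cap Y$ acts non-trivially, has coefficient $1$ in $w_Y(U,\delta)$.

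Let $\hat U=K(\theta)O/O$. This is the stabilizer in $Q$ of the $O$-orbit of $\theta$, and it is $Y$-invariant. Every $q$-element of $XO\cap K$ lies in $K_1$. Hence $\hat U\cap (XO/O)=U$, and $A\cap Y$ centralizes $\hat U/U$. In particular $m_S(\hat U)=m_S(U)$.

By Lemma \ref{updown} and \eqref{cyc}, there are a $Y$-invariant $\hat\delta\in\Irr(\hat U)$ and an element $y$ of the image of $Y$ in $\Gb$ with $w_y(\hat U,\hat\delta)\ne0$.

The $O$-orbit of $\theta$ is fixed by $y$. So Lemma \ref{class} gives a $y$-fixed $O$-class with stabilizer $\hat U$ in $Q$. The same lemma with $O$ in place of $O_1$ then gives a $y$-invariant $\phi\in\Irr(O)$ with $Q(\phi)=\hat U$. This contradicts the hyperbolicity of the series.
\end{proof}

By Lemma \ref{cent} we have $A=E\times(A\cap Y)$. Since $(X\cap G_2)/A$ is a $q$-group, $X\cap G_2$ has a normal $q$-complement modulo the two kernels.

Now continue the reductions until a linear limit $T'$ of $(G,M,\psi)$ is reached. Then $(X\cap G')/\Ker(T')$ also has a normal $q$-complement. So its $p$-elements centralize the Sylow $q$-subgroup of $M'/\Ker(T')$, which is normal, and hence they centralize $V_q$. This contradiction proves Proposition \ref{four}, and with it the equivalence of (1)--(4).

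We have seen that (4) makes every normal subgroup $N$ an $M$-group. To pass to subnormal subgroups, intersect each given series with $N$. Conditions (b) and (c) are clearly inherited.

For (a), the group playing the role of $Q/Q_0$ for $N$ is a quotient of the subgroup $(N\cap K)C_K(O)O/C_K(O)O$ of $Q/Q_0$. By coprime action, normality of centralizers passes to invariant subgroups and their quotients. So $N$ satisfies the hypothesis of Theorem A, and induction completes the proof. \qed

\begin{proof}[Proof of Corollary B]
Fix $q$, and let $L/N$ be the Hall $q'$-subgroup of $G/N$. If $q$ does not divide $|N|$, take $O=K=1$. Otherwise let $K/O$ be the factor of the Sylow tower of $N$ that is a $q$-group. Its terms are characteristic in $N$, so $O\le K\le L$ is a $q$-series of $G$.

No prime dividing $|O|$ divides $|N/K|$. For such primes, the Sylow subgroups of $L/K$ therefore embed in $G/N$. Thus (b) holds, and Theorem A applies.
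\end{proof}

\end{document}
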